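\documentclass[reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\lis}{\mathrm{lis}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\proet}{\mathrm{pro\acute et}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\IHom}{\underline{\operatorname{Hom}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\StP}[1]{\cite[Tag~#1]{Stacks}}

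\begin{document}

\title{Truncating lisse and constructible sheaves on schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hemo, Richarz and Scholbach on t-structures for lisse and constructible sheaves with coefficients in a condensed ring.
Its main step, the local constancy of lisse sheaves, is read off from a descent datum.
The proof uses no w-contractible schemes, no Henselizations and no geometric points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Bhatt and Scholze \cite{BS}, $\ell$-adic complexes on a scheme $X$ can be treated as complexes of modules on a ringed site, the pro\'etale site $X_\proet$.
In particular they can be truncated.
Whether truncation respects the usual finiteness conditions is a separate question.
Hemo, Richarz and Scholbach \cite{HRS} answered it for a large class of schemes and coefficient rings.
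Here we reprove their theorem, using little more than the definition of $X_\proet$.

Let $\Lambda$ be a condensed ring, by which we mean a sheaf of commutative rings on the site $*_\proet$ of profinite sets, and put $\Lambda_*=\Lambda(*)$.
Write $\Lambda_X$ for its inverse image on $X_\proet$ and $\D(X,\Lambda)$ for the derived category of $\Lambda_X$-modules.
The following notions are those of \cite{HRS}.

\begin{definition}
The \emph{lisse} sheaves are the dualizable objects of $\D(X,\Lambda)$.
An object is \emph{constructible} if each affine open of $X$ has a finite partition into constructible locally closed subschemes on which it becomes lisse.
The corresponding full subcategories are $\D_\lis(X,\Lambda)$ and $\D_\cons(X,\Lambda)$.
\end{definition}

\begin{definition}
A ring is \emph{regular coherent} if its finitely generated ideals are finitely presented and of finite projective dimension.
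We say that $\Lambda$ is \emph{t-admissible} if $\Lambda_*$ is regular coherent and $\Lambda(S)$ is a flat $\Lambda_*$-module whenever the profinite set $S$ is extremally disconnected.
\end{definition}

\begin{theorem}[Theorem~\ref{thm:t}]\label{thm:t.intro}
The category $\D_\lis(*,\Lambda)$ is closed under truncation exactly when $\Lambda$ is t-admissible.
For such $\Lambda$, the standard t-structure restricts
\begin{itemize}
\item to $\D_\lis(X,\Lambda)$, if $X$ has locally finitely many irreducible components;
\item to $\D_\cons(X,\Lambda)$, if all constructible subsets have locally finitely many irreducible components.
\end{itemize}
\end{theorem}

This is \cite[Theorems 1.5 and 6.2]{HRS}, and we also obtain the description of the hearts given there.
The geometric content lies in the next statement, which is \cite[Theorems 1.6(5) and 4.13]{HRS}.
Call a sheaf \emph{perfect-constant} if it is isomorphic to $N_X:=\underline N\otimes_{\underline{\Lambda_*}}\Lambda_X$ for a perfect complex $N$ of $\Lambda_*$-modules.

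\begin{theorem}[Theorem~\ref{thm:lc}]\label{thm:lc.intro}
For any condensed ring $\Lambda$ and any scheme $X$ with locally finitely many irreducible components, the lisse sheaves are exactly the pro\'etale-locally perfect-constant ones.
\end{theorem}

The idea of the proof is as follows.
Let $M$ be lisse and $X$ affine.
On some cover $U\to X$, the sheaf $M$ is described by finitely many matrices, so it comes from a perfect complex $K$ over $\Lambda(S)$, where $S=\pi_0U$.
For the same reason, its descent datum comes from an isomorphism
\[
p^*K\cong q^*K
\]
over a profinite set $T$ with two maps $p,q\colon T\to S$.
On a fiber of $q$ the right-hand side is constant.
Finitely many such fibers, one for each generic point of $X$, cover $S$ via $p$.
They therefore define a pro\'etale cover of $U$ on which $M$ is constant.
In the same way, an equivariant vector bundle on a homogeneous space becomes trivial on the group.

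The proof in \cite{HRS} starts from the existence and the structure theory of w-contractible covers \cite[Theorems 1.5 and 1.8]{BS}.
It computes the lisse sheaves on a w-contractible scheme, compares them with those on its set of components, and shows their invariance under Henselian pairs \cite[Lemma 4.1, Proposition 4.3, Corollary 4.4]{HRS}.
An irreducible $X$ is then treated by passing to a geometric generic fiber and splitting a surjection of profinite sets, and a general $X$ by Henselizing along the components.
We replace the first of those three results by Lemma~\ref{lem:local}, which holds on any ringed site, and need none of the other steps.
Extremally disconnected sets appear only in the last section, because they occur in the statement of the theorem.

Another route to Theorem~\ref{thm:lc.intro} combines \cite[Proposition A.1]{HRS} with the computation of the components of the condensed homotopy type in \cite[Corollary 4.19]{HHLMMW}, which is obtained by means of Galois categories.
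Our pair $T\rightrightarrows S$ resembles the first two terms of the simplicial profinite set defining that homotopy type, but no contractibility is asked of the covers.
The recent proof of pro\'etale exodromy in \cite{vDdB} also does without w-contractible covers; it relies on w-strictly local schemes instead.

Several ingredients are borrowed.
The observation that each connected component of a pro\'etale cover meets a generic fiber is used for sheaves of sets in the proof of \cite[Lemma 7.3.9]{BS}, and again in \cite{HRS}.
Lemma~\ref{lem:local}(2) is a presheaf version of \StP{0FPV}, from which we take the device of factoring the coevaluation through a subcomplex.
The passage from Theorem~\ref{thm:lc.intro} to Theorem~\ref{thm:t.intro} follows \cite[Section 6]{HRS}, with some shortcuts.
We prove all of these in full and use no result of \cite{HRS}.
The comparison and change-of-coefficients statements in \cite[Theorem 1.6(1)--(4)]{HRS} are a separate matter and are not treated here.

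\section{Prelude on ringed sites}\label{sec:prelude}

In this section, $\calC$ is a site with finite limits and final object $X$, and $R$ is a \emph{presheaf} of commutative rings on $\calC$.
Sheafification is written $(-)^\#$, and $\calO=R^\#$.
We work in the unbounded derived category $\D(\calO)$, with derived $\otimes$ and $\IHom$.
Dualizability and t-structures depend only on homotopy categories, so ordinary derived categories suffice throughout the paper.

\subsection{Recollections}

We use three standard facts.
Call a map of presheaves a \emph{local isomorphism} if it becomes an isomorphism on sheafification.
This means that sections of the target lift locally and that any two lifts agree locally.

\begin{enumerate}
\item[(a)] For a complex of presheaves $C$, the map $\HH^0(C(U))\to \HH^0(U,C^\#)$ to hypercohomology is a local isomorphism of presheaves in $U$.
Indeed, both sides sheafify to the cohomology sheaf $\calH^0(C^\#)$, as one sees from a K-injective resolution and the exactness of sheafification.

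\item[(b)] Put $M^\vee=\IHom(M,\calO)$.
Then $M\in\D(\calO)$ is dualizable if and only if $L\otimes M^\vee\to\IHom(M,L)$ is an isomorphism for all $L$.
Hence the dualizable objects form a thick subcategory containing $\calO$.
Since $\otimes$ and $\IHom$ commute with restriction to $\calC/U$, dualizability can be checked on a cover.

\item[(c)] For a ring $A$, the perfect complexes form a thick subcategory $\Perf_A\subset\D(A)$ in which idempotents split \cite[Section 3]{BN}.
We represent its objects by bounded complexes of finite projective modules.
\end{enumerate}

\subsection{Dualizable objects}

For $U\in\calC$ and $K\in\Perf_{R(U)}$, the formula
\[
K(V)=K\otimes_{R(U)}R(V)
\]
defines a complex of presheaves on $\calC/U$.
We denote its sheafification by $K_U$, and the restriction of the latter to $V$ by $K_V$.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item For $K,L\in\Perf_{R(U)}$, the map
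\[
\Hom_{\Perf_{R(V)}}\big(K(V),L(V)\big)\longrightarrow \Hom(K_V,L_V)
\]
is a local isomorphism of presheaves in $V\in\calC/U$.
Isomorphisms lift locally to isomorphisms, and, if $K=L$, idempotents lift locally to idempotents.
\item If $M\in\D(\calO)$ is dualizable, then $X$ is covered by objects $U$ such that $M|_U\cong K_U$ for some $K\in\Perf_{R(U)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply (a) to $C(V)=\Hom^\bullet_{R(U)}(K,L)\otimes_{R(U)}R(V)$, whose sheafification represents $\IHom(K_U,L_U)$.
The resulting local isomorphism respects composition.
So if $f,g$ lift mutually inverse maps, the equations $fg=\id$ and $gf=\id$ hold locally.
Likewise $e^2=e$ holds locally if $e$ lifts an idempotent.

For (2), represent $M$ and $M^\vee$ by complexes of sheaves.
Let $P(U)\to M(U)$ be the canonical semi-free resolution over $R(U)$.
Thus $P(U)=\bigcup_n P_n(U)$ with $P_0(U)=0$, and $P_{n+1}(U)$ is obtained from $P_n(U)$ as follows: for each homogeneous pair consisting of a cycle $z\in P_n(U)$ and an element $m\in M(U)$ with $z\mapsto dm$, adjoin a basis element $g$ with $dg=z$ and $g\mapsto m$.
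No choices are involved, so $P$ is a complex of presheaves.
The filtration is degreewise split, and each $P_{n+1}/P_n$ is free on a graded presheaf of sets and has zero differential.
Hence $P^\#$ is a K-flat resolution of $M$, and $M\otimes M^\vee$ is represented by $(P\otimes_RM^\vee)^\#$.

By duality, $\Hom(M|_U,L)=\HH^0(U,L\otimes M^\vee|_U)$, naturally in the complex $L$ on $U$.
By (a), on the members $U$ of some cover, the identity of $M$ is therefore represented by a cycle
\[
c\in P(U)\otimes_{R(U)}M^\vee(U).
\]
Every element of $P_n(U)$ lies in a subcomplex spanned by finitely many basis elements, by induction on $n$.
So there is such a subcomplex $F\subset P(U)$ for which $c$ lies in the subcomplex $F\otimes_{R(U)}M^\vee(U)$.
The inclusion of $F$ gives a map $a\colon F_U\to M|_U$, the cycle $c$ gives a map $b\colon M|_U\to F_U$, and $ab=\id$ by naturality.
By (1), after refining the cover, the idempotent $ba$ comes from an idempotent of $F$ in $\Perf_{R(U)}$.
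Let $K$ be its image, which exists by (c).
Both $K_U$ and $M|_U$ are images of $ba$, so they are isomorphic.
\end{proof}

\section{Basic facts on the pro\'etale site}\label{sec:basic}

The objects of $X_\proet$ are the weakly \'etale $X$-schemes, and its covers are the fpqc covers \cite[Section 4.1]{BS}; we adopt the size conventions given there.
The site has finite limits, computed in $X$-schemes, and all its maps are flat.
A profinite set $S=\lim S_i$ gives an object $X\times S=\lim\,(X\times S_i)$ with underlying set $|X|\times S$.
This defines a map of sites $p_X\colon X_\proet\to *_\proet$, and $\Lambda_X=p_X^{-1}\Lambda$.
For a map of schemes $f\colon Y\to X$ one has $f^{-1}\Lambda_X=\Lambda_Y$.
So pullback is t-exact and monoidal, and in particular preserves lisse sheaves.
By (b), and by passing to common refinements of partitions, $\D_\lis(X,\Lambda)$ and $\D_\cons(X,\Lambda)$ are triangulated subcategories of $\D(X,\Lambda)$.

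Now let $X$ be affine.
Sheaves on $X_\proet$ are the same as sheaves on its affine objects, and every cover of an affine object is refined by a finite, jointly surjective family of affines.
An \emph{affine cover} will mean a single surjection between affine objects.
For $U$ affine, the space $\pi_0U$ of connected components is profinite \StP{0906}.
An $X$-map $U\to X\times S$ is the same as a continuous map $U\to S$, and hence as a continuous map $\pi_0U\to S$.
This has two consequences.

First, the presheaf inverse image of $\Lambda$ is
\begin{equation}\label{eq:R}
R(U)=\operatorname*{colim}_{U\to X\times S}\Lambda(S)=\Lambda(\pi_0U),
\end{equation}
so that $R^\#=\Lambda_X$.
Second, a map of profinite sets $T\to S=\pi_0U$ gives an affine object
\begin{equation}\label{eq:UT}
U\times_ST:=U\times_{X\times S}(X\times T),
\end{equation}
and $\pi_0(U\times_ST)\to S$ factors through $T$.
If finitely many maps $T_i\to S$ are jointly surjective, then the $U\times_ST_i$ cover $U$, because surjectivity is stable under base change.

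\begin{corollary}\label{cor:local}
Let $X$ be an affine scheme and $\Lambda$ a condensed ring.
\begin{enumerate}
\item For $M\in\D_\lis(X,\Lambda)$, there are an affine cover $U\to X$ and $K\in\Perf_{\Lambda(\pi_0U)}$ with $M|_U\cong K_U$.
\item Let $W\in X_\proet$ be affine and $K,L\in\Perf_{\Lambda(\pi_0W)}$.
If $K_W\cong L_W$, then $K$ and $L$ become isomorphic over $\Lambda(\pi_0V)$ for some affine cover $V\to W$.
\item Every object of $\D_\lis(*,\Lambda)$ is isomorphic to $N\otimes_{\Lambda_*}\Lambda$ for some $N\in\Perf_{\Lambda_*}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2), apply Lemma~\ref{lem:local} to the presheaf \eqref{eq:R} on the affine objects.
The covers it provides can be taken finite, and can then be replaced by their disjoint unions, since $R$ turns finite disjoint unions into products.
For (3), apply Lemma~\ref{lem:local}(2) to $R=\Lambda$ on $*_\proet$, and restrict to a point of a nonempty member of the cover.
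\end{proof}

\section{Descent and local constancy}\label{sec:descent}

For a map $f\colon T\to S$ of profinite sets and $K\in\Perf_{\Lambda(S)}$, we abbreviate $f^*K=K\otimes_{\Lambda(S)}\Lambda(T)$.
The connected component of a point $u$ is denoted by $[u]$.

\begin{theorem}\label{thm:lc}
Suppose that $X$ has Zariski-locally finitely many irreducible components, and let $\Lambda$ be any condensed ring.
An object $M\in\D(X,\Lambda)$ is lisse precisely when it is perfect-constant on the members of some pro\'etale cover.
\end{theorem}

\begin{proof}
Locally perfect-constant sheaves are lisse by (b).
Conversely, let $M$ be lisse.
We may assume that $X$ is affine with finitely many irreducible components.
Let $\xi_1,\dots,\xi_n$ be their generic points.

Choose $U\to X$ and $K$ as in Corollary~\ref{cor:local}(1), and put $S=\pi_0U$.
The two pullbacks of $K_U$ to $U\times_XU$ are isomorphic, since both are isomorphic to the restriction of $M$.
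By Corollary~\ref{cor:local}(2), there is an affine cover $V\to U\times_XU$ such that
\begin{equation}\label{eq:descent}
p^*K\cong q^*K\quad\text{in }\Perf_{\Lambda(T)},
\end{equation}
where $T=\pi_0V$ and $p,q\colon T\to S$ are induced by the two projections.

Pick $u_i\in U$ above $\xi_i$.
Let $s_i\colon *\to S$ be the point $[u_i]$, and set
\[
T_i=q^{-1}(s_i),\qquad p_i=p|_{T_i},\qquad N_i=s_i^*K\in\Perf_{\Lambda_*}.
\]
The map $q$ is constant on the profinite set $T_i$, so \eqref{eq:descent} restricts to
\begin{equation}\label{eq:constant}
p_i^*K\cong N_i\otimes_{\Lambda_*}\Lambda(T_i).
\end{equation}

We claim that the maps $p_i\colon T_i\to S$ are jointly surjective.
Let $u\in U$.
Its image in $X$ is a specialization of some $\xi_i$.
By going down for the flat map $U\to X$, the point $u$ has a generization $u'$ above $\xi_i$, and $[u']=[u]$.
Since $u'$ and $u_i$ have the same image in $X$, some point of $U\times_XU$, and hence some $v\in V$, lies above the pair $(u',u_i)$.
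Then $[v]\in T_i$ and $p([v])=[u]$, which proves the claim.

Thus the finitely many objects $U_i=U\times_{S,p_i}T_i$ of \eqref{eq:UT} cover $U$, and hence $X$.
The map $\pi_0U_i\to S$ factors through $p_i$, so \eqref{eq:constant} gives $M|_{U_i}\cong K_{U_i}\cong (N_i)_{U_i}$.
\end{proof}

The following two remarks are not needed later.

\begin{remark}
If $X$ is also connected, a single perfect complex $N$ serves on the whole cover.
Indeed, suppose that $M$ is constant with values $N$ and $N'$ on two objects whose images in $X$ meet.
By Corollary~\ref{cor:local}(2), $N$ and $N'$ become isomorphic over $\Lambda(\pi_0V)$ for some nonempty $V$, and restriction to a point of $\pi_0V$ gives $N\cong N'$.
So the isomorphism class of the value is a well-defined function on $X$.
It is constant on each irreducible component, since images of flat maps are stable under generization.
Hence it is locally constant.
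\end{remark}

\begin{remark}
The argument works under a weaker hypothesis.
Call two points \emph{adjacent} if one lies in the closure of the other.
Let $X$ be affine, and suppose that there are points $\xi_1,\dots,\xi_n$ and an integer $m\geq1$ such that every point is joined to some $\xi_i$ by a chain of $m$ adjacencies.
Going down shows, as above, that $([u],[u'])$ is in the image of $(p,q)$ whenever $u$ and $u'$ have adjacent images in $X$.
Replace $T$ by the profinite set of tuples $(t_1,\dots,t_m)$ with $q(t_j)=p(t_{j+1})$, mapping to $S$ by $p(t_1)$ and $q(t_m)$.
Then \eqref{eq:descent} still holds, by composition.
Lifting the chains pointwise to $U$ shows that the $p_i$ are again jointly surjective.
So Theorem~\ref{thm:lc}, and with it Theorem~\ref{thm:t}(2), holds for schemes covered by such affine opens, for example for the spectrum of any local ring.
Compare the description of condensed connected components by specializations in \cite[Section 4]{HHLMMW}.
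\end{remark}

\section{t-Structures}\label{sec:t}

A t-structure restricts to a strictly full triangulated subcategory if and only if that subcategory is closed under truncation.
In part (3) below, constructible subsets are taken inside the affine opens of $X$, which is how the hypothesis is used in \cite{HRS}.
When $X$ is quasi-separated, these subsets are constructible in $X$ itself.

\begin{theorem}\label{thm:t}
Let $\Lambda$ be a condensed ring and $X$ a scheme.
\begin{enumerate}
\item The ring $\Lambda$ is t-admissible if and only if $\D_\lis(*,\Lambda)$ inherits the standard t-structure of $\D(*,\Lambda)$.
\item Suppose that $\Lambda$ is t-admissible and that $X$ has Zariski-locally finitely many irreducible components.
Then $\D_\lis(X,\Lambda)$ inherits the standard t-structure.
The heart consists of the sheaves of $\Lambda_X$-modules that are pro\'etale-locally of the form $\underline N\otimes_{\underline{\Lambda_*}}\Lambda_X$ with $N$ a finitely presented $\Lambda_*$-module.
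\item Suppose that $\Lambda$ is t-admissible and that every constructible subset has Zariski-locally finitely many irreducible components.
Then $\D_\cons(X,\Lambda)$ inherits the standard t-structure.
The heart consists of the sheaves of $\Lambda_X$-modules $M$ for which each affine open has a finite partition into constructible locally closed subschemes $Z_i$ with $M|_{Z_i}\in\D_\lis(Z_i,\Lambda)^\heartsuit$.
\end{enumerate}
\end{theorem}

We need one well-known piece of algebra, which also appears in \cite[Proposition 6.6]{HRS}.

\begin{lemma}\label{lem:coherent}
A ring $A$ is regular coherent if and only if $A/I$ is perfect for every finitely generated ideal $I$.
In that case finitely presented modules are perfect, perfect complexes have finitely presented cohomology, and $\Perf_A$ is closed under truncation.
\end{lemma}

\begin{proof}
A module is perfect when it has a finite resolution by finite projective modules.
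It is then finitely presented and of finite projective dimension.
Over a coherent ring the converse holds, because finitely presented modules are closed under kernels, images and cokernels \StP{05CW}.
As $I$ is perfect if and only if $A/I$ is, the first assertion follows.

Let $A$ be regular coherent.
Adding one generator at a time filters a finitely presented module with finitely presented cyclic quotients.
These have the form $A/I$ with $I$ finitely generated, so the module is perfect.
The cohomology modules of a perfect complex are finitely presented by coherence, hence perfect.
Its truncations are finite extensions of shifts of these modules, so they are perfect too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
Evaluation at an extremally disconnected profinite set $S$ is exact on condensed abelian groups, and a condensed abelian group vanishing on all such $S$ is zero \cite[Lecture II]{Sch}.
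In particular, for $N\in\Perf_{\Lambda_*}$ and such $S$,
\[
\calH^j(N\otimes_{\Lambda_*}\Lambda)(S)=\HH^j\big(N\otimes_{\Lambda_*}\Lambda(S)\big).
\]

Suppose that $\Lambda$ is t-admissible.
Then $\Perf_{\Lambda_*}$ carries the standard t-structure by Lemma~\ref{lem:coherent}, and the right-hand side above equals $\HH^j(N)\otimes_{\Lambda_*}\Lambda(S)$ by flatness.
So $N\mapsto N\otimes_{\Lambda_*}\Lambda$ is t-exact on $\Perf_{\Lambda_*}$.
By Corollary~\ref{cor:local}(3), it follows that $\D_\lis(*,\Lambda)$ is closed under truncation.
This is one direction of (1).

Since $p_X^{-1}$ is exact, $N\mapsto N_X$ is t-exact as well.
Truncations of locally perfect-constant sheaves are therefore locally perfect-constant, and Theorem~\ref{thm:lc} yields the t-structure in (2).
If $M$ lies in the heart and is locally $N_X$, then $M=\calH^0(M)$ is locally $\HH^0(N)_X$, and $\HH^0(N)$ is finitely presented.
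Conversely, a finitely presented module $N$ is perfect, and $N_X$ agrees with the underived tensor product by t-exactness.
So a sheaf locally of this form is lisse.
This proves (2).

Restriction to a locally closed subscheme commutes with truncation.
Hence (3), including the description of the heart, follows by applying (2) to each stratum.

Finally, suppose that $\D_\lis(*,\Lambda)$ is closed under truncation.
Let $I\subset\Lambda_*$ be an ideal with generators $f_1,\dots,f_r$.
The cokernel of $(f_1,\dots,f_r)\colon\Lambda^r\to\Lambda$ is a truncation of a lisse complex.
By Corollary~\ref{cor:local}(3), it is isomorphic to $N\otimes_{\Lambda_*}\Lambda$ for some $N\in\Perf_{\Lambda_*}$.
Evaluation at an extremally disconnected $S$ gives a quasi-isomorphism
\[
N\otimes_{\Lambda_*}\Lambda(S)\simeq \Lambda(S)/I\Lambda(S),
\]
with the right-hand side in degree zero.
For $S=*$ we find that $\Lambda_*/I\simeq N$ is perfect, so $\Lambda_*$ is regular coherent by Lemma~\ref{lem:coherent}.
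For general $S$ we then find $\operatorname{Tor}_1^{\Lambda_*}(\Lambda_*/I,\Lambda(S))=0$.
As this holds for all finitely generated $I$, the module $\Lambda(S)$ is flat \StP{00M5}.
Thus $\Lambda$ is t-admissible.
\end{proof}

\end{document}
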